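# Continuum many convexity numbers in ℝ⁴, and the failure of the Geschke–Kojman conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geschke and Kojman conjectured that $n$, but never more than $n$, uncountable cardinals can occur simultaneously as convexity numbers of closed subsets of $\mathbb R^n$. We refute this for every $n\ge3$. Consistently, four values occur in $\mathbb R^3$, and continuum many occur in $\mathbb R^4$.

## 1. Introduction

The *convexity number* $\gamma(S)$ of $S\subseteq\mathbb R^n$ is the least size of a family of convex sets whose union is $S$.

**Conjecture** (Geschke–Kojman [GK], 2002). *It is possible for $n$, but never more than $n$, different uncountable cardinals to occur simultaneously as convexity numbers of closed subsets of $\mathbb R^n$.*

The best previous results known to me are the following; see also the survey [Ko].

- The conjecture is true for $n=1,2$. The planar case rests on the work of Geschke, Kojman, Kubiś and Schipperus [GKKS].
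- For $n\ge3$, Geschke and Kojman [GK] obtained $n-1$ simultaneous values in $\mathbb R^n$.
- Geschke [G] showed, for $n\geq2$, that consistently some closed subset of $\mathbb R^{n+1}$ has an uncountable convexity number smaller than all uncountable convexity numbers of closed subsets of $\mathbb R^n$.

These constructions obtain new values by raising the dimension. We obtain arbitrarily many in one fixed dimension.

**Theorem 1.** *Assume CH, and let $\mu$ be an infinite cardinal with $\mu^{\aleph_0}=\mu$. There is a cofinality-preserving forcing extension in which $2^{\aleph_0}=\mu$ and the following holds. Every infinite cardinal $\kappa\le\mu$ satisfying $\kappa^{\aleph_0}=\kappa$ in the ground model is the convexity number of a compact subset of $\mathbb R^4$.*

Over GCH, this realizes every cardinal of uncountable cofinality up to the continuum. If $\mu=\aleph_\mu$, it gives $2^{\aleph_0}$ different values. This is the maximum possible, since there are only $2^{\aleph_0}$ closed sets.

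**Theorem 2.** *Assume CH, and let $\kappa_0<\kappa_1<\kappa_2\le\mu$ be infinite cardinals, each equal to its $\aleph_0$-th power. In some cofinality-preserving extension, $2^{\aleph_0}=\mu$ and $\kappa_0,\kappa_1,\kappa_2,\mu$ are all convexity numbers of compact subsets of $\mathbb R^3$.*

**Corollary.** *For every $n\ge3$, it is consistent that closed subsets of $\mathbb R^n$ have more than $n$ uncountable convexity numbers. It is also consistent that they have exactly $n$.*

*Proof.* Start from GCH. For the first statement, apply Theorem 2 to $\aleph_1,\aleph_2,\aleph_3,\aleph_4$. For the second, take $\mu=\aleph_n$, using Theorem 2 if $n=3$ and Theorem 1 if $n\ge4$. ∎

Thus the conjecture holds exactly for $n\le2$. I do not know whether infinitely many values can occur in $\mathbb R^3$.

**Method and credits.** The key idea comes from Goldstern and Shelah [GS]. They separate many covering numbers by placing finite normed structures on very different scales and forcing with a countable support product in which one coordinate splits at a time. Their constraints, of the form "at most $g(k)$ out of $f(k)$", have unbounded arity, whereas convexity in a fixed dimension has bounded arity. We therefore separate scales by constraints on triples, built from graphs of large girth, and realize these constraints on the moment curve in $\mathbb R^4$.

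Choosing parameters generically, to pass from $\aleph_1$ to continuum many values, is an idea of Kellner [Ke]. Coverings by trees with restricted branching are studied in [NR], and are linked to convexity in [GK]. Beyond basic forcing theory, the proofs use only Ramsey's theorem and a theorem of Erdős stated in Section 4.

## 2. The four ingredients

A *complex* is a pair $(X,\mathcal I)$, where $X$ is finite, $|X|\ge2$, and $\mathcal I\subseteq\mathcal P(X)$ is closed under subsets and contains all sets of size at most 2. Members of $\mathcal I$ are *faces*.

Given complexes $(X_k,\mathcal I_k)_{k\in\omega}$, put $\Omega=\prod_kX_k$ and $\Omega_k=\prod_{j<k}X_j$. For $Y\subseteq\Omega$ and $t\in\Omega_k$, let
$$\operatorname{succ}_Y(t)=\{y(k):y\in Y,\ y{\restriction}k=t\}.$$
For $a\subseteq\omega$, call $Y$ *$a$-free* if $\operatorname{succ}_Y(t)\in\mathcal I_k$ for all $k\in a$ and $t\in\Omega_k$. Let $\operatorname{cov}(a)$ be the least number of $a$-free sets covering $\Omega$.

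Let $R=\{r\mathbf e_d:r\ge0\}\subseteq\mathbb R^d$. A complex is *$d$-realizable* if there are points $P_x\in\mathbb R^d$ $(x\in X)$ and a finite set $Q\subseteq\mathbb R^d$ such that, writing $H(I)=\operatorname{conv}\{P_x:x\in I\}$:

- **(R1)** $P_x\notin H(X\setminus\{x\})+R$ for every $x$;
- **(R2)** $H(I)\cap Q\neq\emptyset$ for every non-face $I$;
- **(R3)** $(H(I)+R)\cap Q=\emptyset$ for every face $I$.

**Proposition A.** *If all $(X_k,\mathcal I_k)$ are $d$-realizable and $a\subseteq\omega$, there is a compact $S\subseteq\mathbb R^d$ with $\operatorname{cov}(a)\le\gamma(S)\le\operatorname{cov}(a)+\aleph_0$.*

A *normed sequence* is a sequence of complexes together with functions $\nu_k:\mathcal P(X_k)\setminus\{\emptyset\}\to\omega$ that vanish on faces and satisfy $\nu_k(X_k)\ge k$.

We say that $\nu_k$ *resists* $b\subseteq\omega$ if the following holds. Whenever $\nu_k(c)\ge m+1$ and $\varphi:c\to\Omega$ is any map, there is a nonempty $c'\subseteq c$ such that $\nu_k(c')\ge m$ and $\varphi[c']$ is $b$-free.

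**Proposition B.** *There is a normed sequence of 4-realizable complexes in which each $\nu_k$ resists $\omega\setminus\{k\}$.*

**Proposition C.** *For every partition $\omega=b_0\cup b_1\cup b_2$, there is a normed sequence of 3-realizable complexes in which $\nu_k$ resists $b_i$ whenever $k\in b_j$ and $i<j$.*

Regard $\omega$ as a binary tree with root $0$, in which $k$ has children $2k+1$ and $2k+2$. Write $j\preceq k$ if $j=k$ or $j$ is an ancestor of $k$. A *path* is an infinite branch of this tree. A set is *unavoidable* if it has infinite intersection with every path.

**Proposition D.** *Assume CH and fix a normed sequence. Let $\mu=\mu^{\aleph_0}$ be infinite, and let $\Lambda$ be a set of infinite cardinals $\kappa\le\mu$ with $\kappa^{\aleph_0}=\kappa$. Let $b_\kappa$ $(\kappa\in\Lambda)$ be unavoidable sets such that*
$$\nu_k\text{ resists }b_\lambda\setminus\{k\}\quad\text{whenever }\lambda<\kappa\text{ are in }\Lambda\text{ and }k\in b_\kappa.$$
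*Then some proper $\aleph_2$-c.c. forcing forces that $2^{\aleph_0}=\mu$ and that for each $\kappa\in\Lambda$ there is $a_\kappa\subseteq\omega$ with $\operatorname{cov}(a_\kappa)=\kappa$.*

**Proof of Theorems 1 and 2.** For Theorem 1, apply D to the sequence from B. Let $\Lambda$ consist of all eligible cardinals, and let every $b_\kappa$ be $\omega$.

For Theorem 2, let $b_i$ consist of the nodes of depth congruent to $i$ modulo 3. Apply D to the sequence from C, with $\Lambda=\{\kappa_0,\kappa_1,\kappa_2\}$ and $b_{\kappa_i}=b_i$.

In both cases the finite realizations remain realizations in the extension, so A gives the required compact sets there. The value $\mu$ in Theorem 2 is the convexity number of a Cantor set. ∎

## 3. Proof of Proposition A

For $k\notin a$, replace $\mathcal I_k$ by $\mathcal P(X_k)$ and the corresponding set $Q$ by $\emptyset$. We may thus assume $a=\omega$. Distances are measured in the maximum norm.

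**Widening the ray.** Suppose $I\ne\emptyset$ and $z\notin H(I)+R$. Separation gives a linear functional $f$ with $f(z)<\min_{H(I)}f$ and $f(\mathbf e_d)\ge0$. After a small perturbation, $f(\mathbf e_d)>0$. Intersect the half-spaces $\{f\ge0\}$ over the finitely many instances of (R1) and (R3). This gives, for each complex, a convex cone $C$ with $\mathbf e_d\in\operatorname{int}C$ such that (R1) and (R3) hold with $C$ in place of $R$.

**The construction.** We recursively choose radii $\rho_k>0$ and points $v_t$ $(t\in\Omega_k)$ such that
$$v_t\notin\operatorname{conv}\{v_s:s\in\Omega_k\setminus\{t\}\}.\tag{1}$$
Start with $v_\emptyset=0$ and $\rho_0=1$. At stage $k$, let $P_x,Q,C$ be the data for $(X_k,\mathcal I_k)$.

For $t\in\Omega_k$, choose a nonzero linear functional $\ell_t$ with $\ell_t(v_s-v_t)>0$ for all $s\ne t$. Complete it to a linear coordinate system $(\pi_t,\ell_t)$. Let $A_t$ be the inverse of the map $w\mapsto(\pi_tw,M\ell_tw)$. For large $M$, all the vectors $v_s-v_t$ with $s\ne t$ lie in the interior of $A_tC$. Put
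$$v_{t^\frown x}=v_t+\varepsilon A_tP_x,\qquad h_{t,q}=v_t+\varepsilon A_tq\qquad(x\in X_k,\ q\in Q).$$
Choose $\varepsilon>0$ so small that these points are within $\rho_k/2$ of $v_t$, and that $v_{s^\frown x'}-v_{t^\frown x}\in A_tC$ for all $s\ne t$ and all $x,x'$.

For nonempty $I\subseteq X_k$, the polytope
$$W_{t,I}=\operatorname{conv}\bigl(\{v_{t^\frown x}:x\in I\}\cup\{v_{s^\frown x}:s\ne t,\ x\in X_k\}\bigr)$$
is then contained in $v_t+\varepsilon A_t(H(I)+C)$. By (R1), condition (1) holds at level $k+1$. By (R3), $h_{t,q}\notin W_{t,I}$ whenever $I$ is a nonempty face. Choose $\rho_{k+1}\le\rho_k/2$ such that $\operatorname{dist}(h_{t,q},W_{t,I})>3\rho_{k+1}$ in all these cases. The *holes of stage $k$* are the open cubes of radius $2\rho_{k+1}$ centered at the points $h_{t,q}$.

The map $\iota(y)=\lim_kv_{y\restriction k}$ is continuous on $\Omega$, and $\|\iota(y)-v_{y\restriction k}\|\le\rho_k$. Let $K=\iota[\Omega]\subseteq[-1,1]^d$. Let $S$ be $[-1,1]^d$ with all holes removed.

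**Claim.** *$\operatorname{conv}\iota[Y]\subseteq S$ if and only if $Y$ is $\omega$-free.*

Suppose $Y$ is free, and consider a hole of stage $k$ centered at $h_{t,q}$. Choose a nonempty face $I\supseteq\operatorname{succ}_Y(t)$. Every point of $\operatorname{conv}\iota[Y]$ is within $\rho_{k+1}$ of $W_{t,I}$, and so lies outside the hole.

Conversely, suppose $I=\operatorname{succ}_Y(t)$ is a non-face, where $t\in\Omega_k$. By (R2), some $q\in Q$ is a convex combination $\sum_{x\in I}r_xP_x$. Choose $y_x\in Y$ extending $t^\frown x$. Then $\sum r_x\iota(y_x)$ is within $\rho_{k+1}$ of $h_{t,q}$, and so lies in a hole. This proves the claim.

Singletons are free, so $K\subseteq S$. By the claim, preimages under $\iota$ of convex subsets of $S$ are free, so $\operatorname{cov}(a)\le\gamma(S)$. Also by the claim, $K$ is covered by $\operatorname{cov}(a)$ convex subsets of $S$.

The holes of stage $k$ lie within $3\rho_k$ of $K$. Hence each point of $S\setminus K$ has a cubical neighborhood $B$ meeting only finitely many holes. The complement of a hole is a finite union of half-spaces, so $B\cap S$ is a finite union of convex sets. Countably many such neighborhoods cover $S\setminus K$. Therefore $\gamma(S)\le\operatorname{cov}(a)+\aleph_0$. ∎

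## 4. Proof of Proposition B

For distinct binary sequences $x,y$, let $\Delta(x,y)$ be the first position at which they differ. Let $G$ be a graph on $\{0,\dots,L-1\}$, where $L\geq1$. Call three distinct elements of $2^L$ a *forbidden triple* if they can be named $x,y,z$ so that $\Delta(x,y)$ and $\Delta(x,z)$ are adjacent in $G$. Let $\mathcal I_G$ consist of the subsets of $2^L$ containing no forbidden triple.

**Lemma 3.** *For every $G$, the complex $(2^L,\mathcal I_G)$ is 4-realizable.*

*Proof.* Let $\delta_0=1$ and $\delta_{i+1}=2^{-20}\delta_i^3$. Put
$$t_x=\sum_{i<L}x(i)\delta_i,\qquad P_x=(t_x,t_x^2,t_x^3,t_x^4).$$
If $\Delta(x,y)=n$, then
$$\delta_n/2\le|t_x-t_y|\le2\delta_n.\tag{2}$$

A monic quartic $f$ determines an affine function on $\mathbb R^4$ that takes the value $f(t_x)$ at $P_x$ and increases in the direction $\mathbf e_4$. If $f(t_x)\ge0$ for all $x\in I$, this affine function is nonnegative on $H(I)+R$. The quartic $(s-t_x)^4-\delta_L^4$ therefore proves (R1).

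Name each forbidden triple so that $t_x<t_y$ and
$$j=\Delta(x,z)=\Delta(y,z)<n=\Delta(x,y).$$
Associate with it the point
$$q=\frac{P_x+P_y+wP_z}{2+w},\qquad\text{where }w=2^{-9}(\delta_n/\delta_j)^4.$$
Let $Q$ be the set of these points. Then (R2) holds.

For (R3), fix such a triple and a face $I$. It suffices to find a monic quartic $f$, nonnegative at $t_{x'}$ for all $x'\in I$, such that
$$f(t_x)+f(t_y)+wf(t_z)<0.\tag{3}$$
Since $I$ is a face, at least one of $x{\restriction}(n+1)$, $y{\restriction}(n+1)$, $z{\restriction}(j+1)$ has no extension in $I$.

*Case 1: $x{\restriction}(n+1)$ has no extension in $I$.* Take
$$f(s)=\bigl((s-t_x)^2-\delta_n^2/4\bigr)(s-t_y)^2.$$
By (2), $f$ is nonnegative at the required points. Moreover,
$$f(t_x)\le-\delta_n^4/16,\qquad f(t_y)=0,\qquad wf(t_z)\le16w\delta_j^4=\delta_n^4/32.$$
This gives (3). The case of $y{\restriction}(n+1)$ is symmetric.

*Case 2: $z{\restriction}(j+1)$ has no extension in $I$.* Put $u=t_x+2\delta_{n+1}$ and $v=t_y-2\delta_{n+1}$, so $u<v$.

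No $t_{x'}$ lies in $(u,v)$. For extensions of $x{\restriction}(n+1)$ or $y{\restriction}(n+1)$, this follows from (2). Every other $x'$, including $z$, satisfies $|t_{x'}-t_x|\ge\delta_{n-1}/2>2\delta_n$, so $t_{x'}\notin[t_x,t_y]$. Consequently
$$f(s)=\bigl((s-t_z)^2-\delta_j^2/4\bigr)(s-u)(s-v)$$
is nonnegative at the required points. By (2), $(t_z-u)(t_z-v)\ge\delta_j^2/4$. Hence
$$wf(t_z)\le-w\delta_j^4/16=-2^{-13}\delta_n^4.$$
Each of $f(t_x)$ and $f(t_y)$ is at most $4\cdot2\delta_{n+1}\cdot2\delta_n=2^{-16}\delta_n^4$. Again (3) follows. ∎

The next lemma is the standard argument that cographs have large homogeneous sets; compare [EH].

**Lemma 4.** *Let $c$ be finite and nonempty, and let $\varphi:c\to2^\omega$. For $c'\subseteq c$, put*
$$D(c')=\{\Delta(\varphi(x),\varphi(y)):x,y\in c',\ \varphi(x)\ne\varphi(y)\}.$$
*For every coloring of $D(c)$ with $r$ colors, there is $c'\subseteq c$ such that $|c'|\ge|c|^{1/r}$ and $D(c')$ is monochromatic.*

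*Proof.* By induction on $|c|$, we find $c_1,\dots,c_r\subseteq c$ such that $\prod_i|c_i|\ge|c|$ and all elements of $D(c_i)$ have color $i$. If $\varphi$ is constant, take $c_i=c$.

Otherwise let $n=\min D(c)$, and split $c$ into $c^0,c^1$ according to $\varphi(x)(n)$. Apply the induction hypothesis to both parts. If $i$ is the color of $n$, let $c_i=c_i^0\cup c_i^1$. For every other $i$, let $c_i$ be the larger of $c_i^0,c_i^1$. Then
$$\prod_i|c_i|\ge\prod_i|c_i^0|+\prod_i|c_i^1|\ge|c|.\qquad∎$$

Write $\alpha(G)$ for the largest size of an independent set in $G$. We use the following theorem of Erdős [E]: *for all $g$ and $M$, there is a finite nonempty graph $G$ of girth greater than $g$ with at least $M\alpha(G)$ vertices.*

Recursively choose graphs $G_k$ with $L_k$ vertices such that, writing $r_k=2+\sum_{j<k}L_j$,
$$L_k\ge r_k^{\,k}\,\alpha(G_k),\qquad \operatorname{girth}(G_k)>2^{L_j}\quad\text{for all }j<k.$$
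Let $(X_k,\mathcal I_k)=(2^{L_k},\mathcal I_{G_k})$. Let $\nu_k(c)$ be the largest $m\in\omega$ with
$$\log_2|c|\ge r_k^{\,m}\,\alpha(G_k),$$
or $0$ if there is none. Clearly $\nu_k(X_k)\ge k$.

Along each branch of the binary tree spanned by a face, the splitting levels form an independent set in $G_k$. Thus a face has at most $2^{\alpha(G_k)}$ elements, and its norm is $0$.

Now suppose $\nu_k(c)\ge m+1$ and $\varphi:c\to\Omega$. Identify $\Omega$ with $2^\omega$ by concatenation, so that the graphs $G_j$ occupy consecutive intervals of $\omega$. We have $|D(c)|<|c|\le2^{L_k}$.

For $j>k$, the part of $D(c)$ in $G_j$ induces a forest. For $j<k$, it has at most $r_k$ vertices. So $D(c)$ has an $r_k$-coloring that is proper on its part in $G_j$, for every $j\ne k$.

Take $c'$ from Lemma 4. Then $\nu_k(c')\ge m$, and $D(c')$ contains no edge of any $G_j$ with $j\ne k$. Hence $\varphi[c']$ is $(\omega\setminus\{k\})$-free. ∎

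## 5. Proof of Proposition C

We use the following complexes. The integers $n_k\ge3$ will be chosen below.

- For $k\in b_0$, let $|X_k|=3$. The faces are the sets of size at most 2.
- For $k\in b_1$, let $X_k=n_k\times n_k$. A set is a face if it lies in one row $\{i\}\times n_k$, or meets each row at most once.
- For $k\in b_2$, let $|X_k|=n_k$. The faces are the sets of size at most 2.

In each case, every non-face contains a three-element non-face.

### Realizability

We work in the plane $\mathbb R^2\times\{0\}$. It suffices to put the points in convex position so that the triangle of each three-element non-face contains a point outside the hulls of all faces.

For $b_0$ and $b_2$, use the vertices of a convex polygon. A triangle is not covered by finitely many segments.

For $b_1$, write $N=n_k$ and place $(i,j)$ at $(s,s^2)$, where $s=i+\varepsilon j$. Consider a non-face
$$x=(i,j),\qquad y=(i,j'),\qquad z=(i+D,j''),\qquad j<j',\quad D\ne0.$$
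We find the required point for all sufficiently small $\varepsilon$. This suffices, since there are finitely many triples.

Use affine coordinates in which the parabola is $s\mapsto((s-i)/\varepsilon,(s-i)^2/\varepsilon)$. Row $i$ consists of the points $(m,\varepsilon m^2)$ with $m<N$. For $D'\ne0$, points of row $i+D'$ have the form $\varepsilon^{-1}((D',D'^2)+o(1))$. Let $C=\{(u,v):v\ge|u|/2\}$. For small $\varepsilon$, all points outside row $i$ lie in $(m,\varepsilon m^2)+C$, for every $m<N$.

Let $w$ be the point of $[P_x,P_y]$ with first coordinate $j+\frac12$. Put $\theta=1/(10N^2)$ and $q=(1-\theta\varepsilon)w+\theta\varepsilon P_z$. Then $q$ lies in the triangle, and as $\varepsilon\to0$,
$$q\longrightarrow q_0=(j+\tfrac12+\theta D,\ \theta D^2).$$

The hull of row $i$ has height at most $\varepsilon N^2$, so it misses $q$ for small $\varepsilon$. Any face not contained in row $i$ meets that row at most once, so its hull lies in some $(m,\varepsilon m^2)+C$. But $q_0\notin(m,0)+C$, because
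$$\theta D^2\le\tfrac1{10}<\tfrac15\le\tfrac12\,|j+\tfrac12+\theta D-m|.$$
Since $C$ is closed, these hulls also miss $q$ for small $\varepsilon$.

### Norms

Given $\varphi:c\to\Omega$ and $i\in\{0,1\}$, call a triple from $c$ *$i$-bad* if its image is not $b_i$-free. The three images then pairwise first differ at one level $k\in b_i$, where their values form a non-face. The image of $c'\subseteq c$ is $b_i$-free exactly when $c'$ has no $i$-bad triple. We make two observations.

**(i)** *There are no distinct $x_1,x_2,x_3,z$ such that all three triples $\{x_r,x_s,z\}$, $r<s$, are 0-bad.* Otherwise all six pairs of images would first differ at the same $k\in b_0$, although $|X_k|=3$.

**(ii)** *There is no five-element set all of whose triples are 1-bad.* Otherwise all pairs of images would first differ at the same $k\in b_1$. This would give five elements of $X_k$ with no three-element face. But such a set meets at most two rows, each in at most two points.

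By Ramsey's theorem, there is therefore a function $F$ with $F(n)>n$ and the following property. If $|c|\ge F(n)$, then for each $\varphi$ and each $i\in\{0,1\}$, some $n$-element subset of $c$ has no $i$-bad triple.

Define the *width* of a subset of a grid to be the largest $n$ such that at least $n$ rows each contain at least $n$ of its points. We claim that $F$ can be enlarged so that, for every $\varphi$, a set of width at least $F(n)$ has a subset of width at least $n$ with no 0-bad triple.

To see this, assume $n\ge4$. In a set of width at least $M$, choose $M$ rows and $M$ points in each, and relabel these points as $M\times M$. Consider four shapes of triples:

| Indices | Triple |
|---|---|
| $i<j<j'<j''$ | $(i,j),(i,j'),(i,j'')$ |
| $i<j<j'<i'<j''$ | $(i,j),(i,j'),(i',j'')$ |
| $i<j<i'<j'<j''$ | $(i,j),(i',j'),(i',j'')$ |
| $i<j<i'<j'<i''<j''$ | $(i,j),(i',j'),(i'',j'')$ |

If $M$ is large enough, Ramsey's theorem gives $n(n+1)$ indices on which 0-badness depends only on the shape. Divide them into $n$ consecutive blocks of length $n+1$. Let $c'$ consist of the pairs $(i,j)$ in which $i$ is the first element of a block and $j$ is another element of that block.

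Then $c'$ has width $n$, and each of its triples has one of the four shapes. For each shape, $c'$ contains distinct $x_1,x_2,x_3,z$ such that all three triples $\{x_r,x_s,z\}$ have that shape. By (i), no shape is 0-bad. This proves the claim.

The function $F$ does not depend on the integers $n_k$. Put $n_0=3$ and $n_{m+1}=F(n_m)$, and define the norms as follows.

- For $k\in b_0$, let $\nu_k(X_k)=k$, and give proper subsets norm $0$.
- For $k\in b_1$, let $\nu_k(c)$ be the largest $m$ such that $c$ has width at least $n_m$.
- For $k\in b_2$, let $\nu_k(c)$ be the largest $m$ such that $|c|\ge n_m$.

If there is no such $m$, the norm is $0$. These functions form a normed sequence, and the two properties of $F$ give the required resistance. ∎

## 6. Proof of Proposition D

We may assume $X_k\subseteq\omega$. Stronger conditions are smaller.

### 6.1 The forcing

There are two kinds of *coordinates*: the *switches*, which are the ordinals $\sigma\le\mu$, and the *main coordinates* $(\kappa,\xi)$, where $\kappa\in\Lambda$ and $\xi<\kappa$. The *guide* $\hat\alpha$ of a coordinate $\alpha$ is $\alpha$ itself if $\alpha$ is a switch, and is the switch $\kappa$ if $\alpha=(\kappa,\xi)$. Each switch will add a path. The coordinates $(\kappa,\xi)$ will add points of $\Omega$ that are generic at the levels on the path of $\kappa$.

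A *cell* is a pair $(\alpha,k)$, where $\alpha$ is a coordinate and $k\in\omega$. Each cell has an *alphabet*, whose nonempty subsets have *weights*.

- If $\alpha$ is a switch, the alphabet is $\{2k+1,2k+2\}$. The whole alphabet has weight $k$, and singletons have weight $0$.
- If $\alpha=(\kappa,\xi)$, the alphabet is $X_k$. The weight of $c$ is $\nu_k(c)$ if $k\in b_\kappa$, and $0$ otherwise.

A *box* $p$ assigns to each cell a nonempty subset of its alphabet, and assigns whole alphabets at all but countably many coordinates. Its *support* consists of the exceptional coordinates and their guides.

For a switch $\sigma$, let $T^p_\sigma$ be the least set that contains $0$ and includes $p(\sigma,k)$ whenever it contains $k$. This is a subtree without leaves. A cell $(\alpha,k)$ is *live* in $p$ if $k\in T^p_{\hat\alpha}$.

A box $p$ is a *condition* if:

> $(*)$ For every live cell $(\alpha,j)$ and every $m$, there is a live cell $(\alpha,k)$ with $k\succeq j$ such that $p(\alpha,k)$ has weight at least $m$.

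Since $m$ is arbitrary, there are then infinitely many such $k$. Requirement $(*)$ is automatic at a coordinate where all values are whole alphabets, because the sets $b_\kappa$ are unavoidable.

Put $q\le p$ if $q(e)\subseteq p(e)$ for every cell $e$ live in $q$. In that case, by induction along the tree, cells live in $q$ are live in $p$. Hence $\le$ is a preorder.

Shrinking finitely many values of a condition to nonempty subsets gives a condition. To check $(*)$, first move to a live descendant whose index exceeds those of all changed cells.

Let $F$ be a finite set of cells. For conditions $p,q$, write $q\subseteq_Fp$ if $q(e)\subseteq p(e)$ for all cells $e$, with equality on $F$. For $\eta\in\prod_{e\in F}p(e)$, let $p^\eta$ be the result of replacing $p(e)$ by $\{\eta(e)\}$ for each $e\in F$.

Let $G$ be generic. Then $z_\sigma=\bigcap_{p\in G}T^p_\sigma$ is a path. Call $(\alpha,k)$ *read* if $k\in z_{\hat\alpha}$. A read cell $e$ is live in all members of $G$, and $\bigcap_{p\in G}p(e)$ has a single element $\operatorname{val}(e)$. These facts follow by induction along the tree, since it is dense to make any given value a singleton. Define
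$$a_\kappa=b_\kappa\cap z_\kappa.$$

**Lemma 5.** *Let $p$ be a condition, $F$ a finite set of cells, and $\eta\in\prod_{e\in F}p(e)$.*

1. *If $p\in G$ and $\eta$ agrees with $\operatorname{val}$ on the read cells of $F$, then $p^\eta\in G$.*
2. *If $r\le p^\eta$, there is $q\subseteq_Fp$ with $q^\eta\le r$.*
3. *If $\sigma\ne\lambda$ are switches and $j\in T^p_\sigma$, there are $q\subseteq_Fp$ and $j'\succeq j$ with $j'\in T^q_\sigma\setminus T^q_\lambda$.*

*Proof.* (1) Choose $r\le p$ in $G$ that has singleton values on $F$ and on all cells $(\hat\alpha,j)$ with $j\preceq k$ and $(\alpha,k)\in F$. A cell of $F$ is live in $r$ exactly when it is read. Hence $r\le p^\eta$.

(2) Put $q(e)=r(e)$ if $e\notin F$ is live in $r$, and $q(e)=p(e)$ otherwise. The box $q^\eta$ agrees with $r$ on all cells live in $r$, so the two have the same live cells. It remains to check $(*)$ for $q$.

Let $(\alpha,j)$ be live in $q$. If it is live in $r$, use a witness for $r$ outside $F$. Otherwise $q$ agrees with $p$ on all cells $(\alpha,k)$ and $(\hat\alpha,k)$ with $k\succeq j$, so a witness for $p$ works.

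(3) Choose $k\succeq j$ in $T^p_\sigma$ with $|p(\sigma,k)|=2$ and $(\lambda,k)\notin F$. Shrink $p(\lambda,k)$ to one child of $k$, and let $j'$ be the other child. ∎

By (3), the paths $z_\sigma$ are pairwise distinct.

Two conditions that agree on the intersection of their supports are compatible. Indeed, supports are closed under guides, so the cellwise intersection is a condition. CH and the $\Delta$-system lemma now give the $\aleph_2$-chain condition.

### 6.2 Fusion

Fix a condition $p_0$ and a switch $\lambda$. We construct conditions $p_l$ and distinct cells $e_l=(\alpha_l,k_l)$. Write
$$F_l=\{e_i:i<l\},\qquad c_i=p_{i+1}(e_i),\qquad \Pi_l=\prod_{i<l}c_i.$$
We will have $p_{l+1}\subseteq_{F_l}p_l$, so each value $c_i$ is kept at all later stages. Stage $l$ has two steps.

**Step 1.** Choose any $p_l'\subseteq_{F_l}p_l$. The choice depends on the application.

**Step 2.** A bookkeeping procedure supplies a cell $(\alpha,j)$. If it is not live in $p_l'$, replace $j$ by $0$. If $\hat\alpha\ne\lambda$, apply Lemma 5(3) with $F=F_l$, replacing $j$ by a descendant that lies in the tree of $\hat\alpha$ but not in the tree of $\lambda$.

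Next choose a live cell $e_l=(\alpha,k)\notin F_l$, with $k\succeq j$, whose value has weight at least $l+|\Pi_l|$. For every proper ancestor $i$ of $k$ with $(\hat\alpha,i)\notin F_l$, shrink the value at $(\hat\alpha,i)$ to the child leading to $k$. The result is $p_{l+1}$.

Arrange the bookkeeping so that, if $\alpha$ ever occurs in a support or as some $\alpha_l$, then each cell $(\alpha,j)$ is supplied infinitely often.

Let $q$ be the cellwise intersection of the $p_l$. It is a box. Each $e_l$ remains live, because the guide's values along the route to $k_l$ are singletons or belong to cells of $F_l$. The cells $e_l$ witness $(*)$ at all coordinates involved, and $(*)$ is automatic elsewhere. Thus $q$ is a condition. The construction also gives:

- **(F1)** If $\alpha_l=(\kappa,\xi)$, then $k_l\in b_\kappa$ and $\nu_{k_l}(c_l)\ge l+|\Pi_l|$. If moreover $\kappa\ne\lambda$, then $k_l\notin T^q_\lambda$.
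- **(F2)** If any of the sets $c_l$ at main coordinates are replaced by nonempty subsets of norm at least $l$, the result is still a condition.

**Properness.** Let $M$ be a countable elementary submodel of a sufficiently large $H(\chi)$ containing the forcing data and $p_0$. Enumerate its open dense sets as $D_0,D_1,\dots$. Take $\lambda=0$ and carry out each individual stage in $M$.

In Step 1, apply Lemma 5(2) finitely many times to arrange $(p_l')^\eta\in D_l$ for all $\eta\in\Pi_l$. By Lemma 5(1), $q$ forces that $G$ meets each $D_l\cap M$. So the forcing is proper. Together with the chain condition, this shows that it preserves cardinals and cofinalities.

### 6.3 Reading names

**Lemma 6.** *Let $\tau$ be a name for an element of $\omega^\omega$. The fusion can be performed so that there are integers $0=N_0<N_1<\cdots$ and sequences $\tau_\eta\in\omega^{N_l}$ $(\eta\in\Pi_l)$ satisfying:*

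- **(a)** *$q^\eta\Vdash\tau{\restriction}N_l=\tau_\eta$.*
- **(b)** *If $\eta,\eta'\in\Pi_l$ and $\tau_\eta=\tau_{\eta'}$, then $\tau_{\eta^\frown x}=\tau_{\eta'^\frown x}$ for every $x\in c_l$.*

*Proof.* Say that $r\subseteq_{F_l}p_l$ *separates* $\eta,\eta'\in\Pi_l$ if $r^\eta$ and $r^{\eta'}$ force $\tau$ to extend incompatible finite sequences.

In Step 1, go through all pairs from $\Pi_l$. Whenever some $\subseteq_{F_l}$-extension of the current condition separates the pair, pass to such an extension. Take $N_0=0$. For $l>0$, choose $N_l>N_{l-1}$ exceeding the lengths of all the separating sequences obtained. Then use Lemma 5(2) to make each $(p_l')^\eta$ decide $\tau{\restriction}N_l$. This gives (a).

If $\tau_\eta=\tau_{\eta'}$, then no $r\subseteq_{F_l}p_l'$ separates $\eta,\eta'$. If (b) failed at $x$, the condition obtained from $q$ by replacing $c_l$ with $\{x\}$ would separate them. ∎

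The sequences $\tau_\eta$ are coherent, so they define a map
$$\Phi(y)=\bigcup_l\tau_{y\restriction l}\qquad\Bigl(y\in\prod_lc_l\Bigr),$$
both in $V$ and in $V[G]$. Call the ground-model data $\mathcal D=((e_l),(c_l),(\tau_\eta))$ a *code*.

Define $y_{\mathcal D}(l)=\operatorname{val}(e_l)$ if $e_l$ is read and $\operatorname{val}(e_l)\in c_l$. Otherwise let $y_{\mathcal D}(l)=\min c_l$. Put $\mathcal D[G]=\Phi(y_{\mathcal D})$. By Lemmas 5(1) and 6(a), $q$ forces $\tau=\mathcal D[G]$.

Thus every real in $V[G]$ is $\mathcal D[G]$ for some code. There are at most $(\mu^{\aleph_0})^V=\mu$ codes, and there are $\mu$ distinct paths $z_\sigma$. Hence $2^{\aleph_0}=\mu$ in $V[G]$.

### 6.4 The lower bound $\operatorname{cov}(a_\kappa)\ge\kappa$

For $\alpha=(\kappa,\xi)$, define $x_\alpha\in\Omega$ by $x_\alpha(k)=\operatorname{val}(\alpha,k)$ if this cell is read, and $x_\alpha(k)=\min X_k$ otherwise. Fix an enumeration of $\omega^{<\omega}$, and let a real code the set of finite sequences at whose indices it is nonzero.

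**Claim.** *Suppose no cell of the code $\mathcal D$ has coordinate $\alpha$. It is forced that, if $\mathcal D[G]$ codes the set $U$ of initial segments of an $a_\kappa$-free set, then some initial segment of $x_\alpha$ is outside $U$.*

Given a condition $p$, choose a live cell $(\alpha,k)$ whose value has positive weight. Then $k\in b_\kappa$ and $p(\alpha,k)$ is a non-face. Shrink the values of the switch $\kappa$ along the route to $k$ so as to force $k\in a_\kappa$. Then shrink the values at $(\kappa,i)$ and $(\alpha,i)$, for all $i<k$, to singletons. This decides $t=x_\alpha{\restriction}k$.

Each digit of $\mathcal D[G]$ is decided by making finitely many values singletons, none of them at coordinate $\alpha$. So we can decide
$$I=\{x\in X_k:t^\frown x\in U\}$$
without changing the value at $(\alpha,k)$. If $I$ is a non-face, the hypothesis on $U$ is forced to fail. If $I$ is a face, shrink $p(\alpha,k)$ to a point outside $I$. This forces $x_\alpha{\restriction}(k+1)\notin U$, and proves the claim.

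Now take fewer than $\kappa$ many $a_\kappa$-free sets in $V[G]$. For each, choose a code for its set of initial segments. Every code involves countably many coordinates, and $\kappa$ is uncountable. Hence some $\alpha=(\kappa,\xi)$ occurs in none of these codes. By the claim, $x_\alpha$ is not covered.

### 6.5 The upper bound $\operatorname{cov}(a_\lambda)\le\lambda$

Fix $\lambda\in\Lambda$, and let
$$A=\{\alpha:\hat\alpha\in\Lambda\text{ and }\hat\alpha\le\lambda\}.$$
Then $|A|=\lambda$. Let $\tau$ name a point of $\Omega$. Below an arbitrary condition, perform the fusion of Lemma 6 with the switch $\lambda$. Put $J=\{l:\alpha_l\in A\}$. For $\eta\in\Pi_l$ and $x\in c_l$, choose $\varphi_\eta(x)\in\Omega$ extending $\tau_{\eta^\frown x}$.

Suppose $l\notin J$ and $\alpha_l=(\kappa,\xi)$ is a main coordinate. Then $\kappa>\lambda$. By (F1), $\nu_{k_l}$ resists $b_\lambda\setminus\{k_l\}$, and $\nu_{k_l}(c_l)\ge l+|\Pi_l|$. Apply resistance once for each $\eta\in\Pi_l$. We obtain a nonempty $c_l'\subseteq c_l$ of norm at least $l$ such that
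$$\varphi_\eta[c_l']\text{ is }(b_\lambda\setminus\{k_l\})\text{-free for every }\eta\in\Pi_l.\tag{4}$$
By (F1), $q$ also forces $a_\lambda\subseteq b_\lambda\setminus\{k_l\}$.

For all other $l$, put $c_l'=c_l$. By (F2), these replacements give a condition $q'\le q$. Let $\mathcal D'$ be the code restricted to the sets $c_l'$.

Suppose $q'\in G$, and work in $V[G]$. Put
$$Z=\Bigl\{y\in\prod_lc_l':y{\restriction}J=y_{\mathcal D'}{\restriction}J\Bigr\},\qquad Y=\Phi[Z].$$
By Lemmas 5(1) and 6(a), $\tau^G=\Phi(y_{\mathcal D'})\in Y$.

**Claim.** *$Y$ is $a_\lambda$-free.*

Let $n\in a_\lambda$ and $t\in\Omega_n$. We may assume that $B=\{y\in Z:t\subseteq\Phi(y)\}$ is nonempty. Choose $l$ with $N_l\le n<N_{l+1}$. Fix $y_0\in B$ and put $\eta=y_0{\restriction}l$.

Every $y\in B$ satisfies $\tau_{y\restriction l}=t{\restriction}N_l=\tau_\eta$. By Lemma 6(b),
$$\Phi(y){\restriction}N_{l+1}=\tau_{\eta^\frown y(l)}=\varphi_\eta(y(l)){\restriction}N_{l+1}.$$
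Writing $E=\{y(l):y\in B\}\subseteq c_l'$, we conclude that
$$\operatorname{succ}_Y(t)\subseteq\operatorname{succ}_{\varphi_\eta[E]}(t).$$

If $l\in J$, then $|E|=1$. If $\alpha_l$ is a switch, then $|E|\le2$. In either case $\operatorname{succ}_Y(t)$ is a face. In the remaining case it is a face by (4), because $n\in a_\lambda\subseteq b_\lambda\setminus\{k_l\}$. This proves the claim.

The set $Y$ is determined by $G$ together with the ground-model data
$$(c_l')_{l\in\omega},\qquad(\tau_\eta)_\eta,\qquad J,\qquad(e_l)_{l\in J}.$$
The first three items are coded by a real. The last is a countable sequence of cells with coordinates in $A$. There are at most $(2^{\aleph_0}\cdot\lambda^{\aleph_0})^V=\lambda$ possibilities for these data.

By density, every point of $\Omega$ in $V[G]$ belongs to an $a_\lambda$-free set obtained in this way. Hence $\operatorname{cov}(a_\lambda)\le\lambda$. This completes the proof of Proposition D, and of Theorems 1 and 2. ∎
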